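\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\hh}{{\mathbb H}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\ms}{{\mathbb S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Sol}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{definition}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rema}[teo]{Remark}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The asymptotic Plateau problem for the fractional\\ Allen--Cahn equation on hyperbolic space: existence,\\ sharp uniqueness and multilayer solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study entire solutions of
$$(-\Delta_{\hh^n})^\gamma u=f(u)\quad\text{in }\hh^n,\qquad 0<\gamma\le 1,$$
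with prescribed phases $\pm1$ at infinity, where $f$ comes from a double well potential. A solution exists for any two disjoint open subsets of $\partial_\infty\hh^n$. For $f(u)=\lambda(u-u^3)$ we find the exact threshold for uniqueness: every $C^1$ interface with finitely many conical points bounds only one solution if and only if $\lambda\le(\frac{n-1}2)^{2\gamma}$. For every $f$, uniqueness holds for star-shaped interfaces and for quasispheres of small distortion. Finally, we construct multilayer solutions for every $\gamma$, with finitely or infinitely many widely separated layers. In the finite case we show that no other solution has the same values at infinity. Multilayer solutions were known only for $\gamma$ close to one.
\end{abstract}

\section{Introduction and statement of the results}

This paper concerns solutions $u:\hh^n\to[-1,1]$ of
\begin{equation}\label{eq}
(-\Delta_{\hh^n})^\gamma u=f(u)\quad\text{in }\hh^n,
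\end{equation}
where $n\ge2$, $\gamma\in(0,1]$ and $f=-F'$. The potential $F\in C^\infty(\rr)$ satisfies
$$F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F>0\ \text{ in }(-1,1),$$
and need not be even.

In Euclidean space the study of this equation is guided by the conjectures of De Giorgi and Gibbons, which are the analogues for phase transitions of the Bernstein problem. See \cite{BHM,CS} for the Gibbons conjecture, and the recent preprints \cite{OAI,Frac8,DSTV,Th} for the state of De Giorgi's. In hyperbolic space the basic question on minimal hypersurfaces is instead the asymptotic Plateau problem. Anderson \cite{An} proved existence for general boundaries at infinity. Uniqueness fails in general, but holds for star-shaped boundaries (Hardt and Lin \cite{HL}) and, in $\hh^3$, for quasicircles of small distortion (see Uhlenbeck \cite{Uh} and Seppi \cite{Se}).

Much less is known for \eqref{eq}. For $\gamma=1$, Birindelli and Mazzeo \cite{BM} proved symmetry results for symmetric boundary values. Pisante and Ponsiglione \cite{PP} constructed minimizers with prescribed behavior at infinity (see also \cite{Mr} for hyperbolic groups), and Mazzeo and S\'aez \cite{MS} glued finitely many widely separated layers. The fractional problem was introduced by Gonz\'alez, S\'aez and Sire \cite{GSS}. They showed that two complementary round caps at infinity determine exactly one solution, the \emph{layer} $U(t)$, where $t$ is the signed distance to a totally geodesic hyperplane and $U'>0$. Lacking a gluing theory for the nonlocal operator, they obtained multilayer solutions only for $\gamma$ near $1$, by perturbing those of \cite{MS}. They also left open whether wide separation is needed.

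We treat general boundary values, for all $\gamma$, with emphasis on uniqueness. Write $\ms=\partial_\infty\hh^n$, and let $\lambda_1=(n-1)^2/4$ be the bottom of the spectrum of $-\Delta_{\hh^n}$. Limits at points of $\ms$ are taken in the topology of the closed ball $\hh^n\cup\ms$.

\begin{definition}
A \emph{datum} is a pair $\Omega=(\Omega_+,\Omega_-)$ of disjoint nonempty open subsets of $\ms$. Its \emph{interface} is $\Gamma=\ms\setminus(\Omega_+\cup\Omega_-)$. We denote by $\Sol(\Omega)$ the set of solutions of \eqref{eq} that tend to $\pm1$ at every point of $\Omega_\pm$.
\begin{itemize}
\item[i.] $\Omega$ is $C^1$ at $\xi\in\Gamma$ if, near $\xi$, $\Gamma$ is a $C^1$ hypersurface with $\Omega_+$ on one side and $\Omega_-$ on the other.
\item[ii.] A point $p\in\Gamma$ is \emph{conical} if, in some $C^1$ chart centered at $p$, $\Omega$ agrees near the origin with a dilation invariant pair that is $C^1$ away from the origin.
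\item[iii.] $\Omega$ is \emph{regular} if it is $C^1$ at all points of $\Gamma$ except for finitely many conical points.
\end{itemize}
\end{definition}

\begin{teo}\label{thm-existence}
For every datum, $\Sol(\Omega)$ is nonempty. It has a least element $\underline u$ and a greatest element $\overline u$.
\end{teo}

Our main result decides when the values at infinity determine the solution. In none of the theorems below are the solutions assumed to be stable, monotone or symmetric.

\begin{teo}\label{thm-threshold}
\begin{enumerate}
\item If $f'\le\lambda_1^\gamma$ in $[-1,1]$, then $\Sol(\Omega)$ has exactly one element for every regular datum.
\item If $f$ is odd and $f'(0)>\lambda_1^\gamma$, then some regular datum has at least three solutions. Its interface is smooth if $n$ is even, and has two conical points if $n$ is odd.
\end{enumerate}
In particular, for $f(u)=\lambda(u-u^3)$, $\lambda>0$, uniqueness holds for all regular data if and only if $\lambda\le\left(\frac{n-1}{2}\right)^{2\gamma}$.
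\end{teo}

Under the first hypothesis the energy is convex with respect to $L^2$ perturbations. This alone does not give uniqueness. The difference of two solutions is a priori only bounded, and for $0\le\lambda\le\lambda_1^\gamma$ the operator $(-\Delta_{\hh^n})^\gamma-\lambda$ has many bounded positive null functions.

For two classes of rough data we obtain uniqueness for every $f$. Call $\Omega$ \emph{$\eta$-flat} if for each M\"obius transformation $\phi$ there are $p\in\ms$ and $r\in[0,\pi]$ with
\begin{equation}\label{flat}
\phi(\Omega_+)\supset\{d_\ms(\cdot,p)<r-\eta\},\qquad \phi(\Omega_-)\supset\{d_\ms(\cdot,p)>r+\eta\}.
\end{equation}
Quasispheres of small distortion are of this type (Remark \ref{rem-qc}). Call $\Omega$ \emph{star-shaped} if, in some half-space model, $0\in\Omega_-$, $\infty\in\Omega_+$, and $\kappa\xi\in\Omega_+$ whenever $\xi\notin\Omega_-$ and $\kappa>1$.

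\begin{teo}\label{thm-rough}
\begin{enumerate}
\item There is $\eta=\eta(n,\gamma,f)>0$ such that every $\eta$-flat datum has exactly one solution, and its nodal set is a smooth hypersurface.
\item Every star-shaped datum has exactly one solution. It satisfies $Xu>0$, where $X$ is the Killing field generating the dilations.
\end{enumerate}
\end{teo}

The second statement applies to the radial graph of any positive continuous function on $\ms^{n-2}$. For $n\ge3$ it thus gives an infinite dimensional family of monotone solutions that are not one-dimensional.

We turn to multilayers. Let $\{\Pi_j\}$ be a finite or infinite family of totally geodesic hyperplanes with mutual distances at least $D>0$. Give signs to the components of their complement so that adjacent components have opposite signs, and set $\tau=\pm\dist(\cdot,\bigcup_j\Pi_j)$ accordingly. A finite family defines a datum, whose interface is $\bigcup_j\partial_\infty\Pi_j$. Let $t_0$ be the zero of $U$; it equals $0$ when $f$ is odd.

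\begin{teo}\label{thm-multilayer}
For a finite family, with any $D>0$, every $u\in\Sol(\Omega)$ satisfies $u-U(\tau)\to0$ at infinity. Moreover, for each $\e>0$ there is $D_0=D_0(n,\gamma,f,\e)$ such that, for any finite or infinite family with $D\ge D_0$:
\begin{enumerate}
\item There is a solution $u$ with $|u-U(\tau)|\le\e$ in $\hh^n$.
\item Its nodal set is a disjoint union of smooth normal graphs, one over each $\Pi_j$, with heights in $[t_0-\e,t_0+\e]$.
\item If the family is finite, then $\Sol(\Omega)=\{u\}$.
\end{enumerate}
\end{teo}

The constant $D_0$ does not depend on the number of layers. Statement 3 is a Gibbons theorem for multilayers. To our knowledge it is new also for $\gamma=1$, as is Theorem \ref{thm-threshold}. The question on separation has a twofold answer. No separation is needed for a solution asymptotic to the given layers, by Theorems \ref{thm-existence} and \ref{thm-multilayer}. Some separation is needed if the nodal set is to follow the hyperplanes everywhere (Remark \ref{rem-separation}).

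Two limitations should be mentioned. We do not know whether the conical points in Theorem \ref{thm-threshold} can be avoided for odd $n$. Also, our arguments rely on negative curvature, and say nothing on the open Euclidean cases of De Giorgi's conjecture for $\gamma<1/2$.

The proofs use neither the extension problem nor weighted spaces. We write \eqref{eq} as a fixed point equation for an order preserving convolution operator, of the kind studied in \cite{We}, and work in $L^\infty$. The barriers follow the idea of Fife and McLeod \cite{FM}, and sliding along hyperbolic translations is taken from \cite{BM,GSS}. Trapping by half-spaces follows \cite{An,PP}, and the star-shaped case adapts \cite{HL}. The main ingredients are two further facts. First, the linearization at a layer is a contraction in $L^\infty$, in a form that can be checked on one ball at a time. Second, isolated points at infinity are removable.

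The paper is organized as follows. Section 2 sets up the integral equation, and Section 3 collects regularity results and maximum principles. Section 4 treats the layer. In Section 5 we prove Theorem \ref{thm-existence} and study the behavior at infinity. Section 6 contains the contraction estimate. Theorems \ref{thm-threshold} and \ref{thm-rough} are proved in Section 7, and Theorem \ref{thm-multilayer} in Section 8.

\section{The fractional Laplacian on hyperbolic space}

\subsection{The model}

We use the ball model, with origin $o$, and the half-space model $\{(y,h):y\in\rr^{n-1},\,h>0\}$. For an open half-space $H$ bounded by a totally geodesic hyperplane, $t_H$ is the signed distance to $\partial H$, positive in $H$. We write $C_+(H)$ for the open cap of $\ms$ bounding $H$, and $C_-(H)$ for the opposite open cap. If $H\subset H'$, then $t_H\le t_{H'}$.

A Busemann function $b_p$ centered at $p\in\ms$ equals $-\log h$, up to a constant, when $p=\infty$. It tends to $+\infty$ at every point of $\ms\setminus\{p\}$, and satisfies $|\nabla b_p|=1$ and $\Delta b_p=n-1$. Hence, if $P_s$ and $P^0_s$ are the heat semigroups of $\hh^n$ and $\rr$,
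\begin{equation}\label{busemann}
P_s(\psi\circ b_p)=(P_s^0\psi)\big(b_p+(n-1)s\big)
\end{equation}
for continuous $\psi$ of at most exponential growth.

\subsection{The integral equation}

Write $A=(-\Delta_{\hh^n})^\gamma$. For $\gamma<1$,
$$Au=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty(u-P_su)\,\frac{ds}{s^{1+\gamma}},$$
which is the operator of \cite{BGS,GSS}. Fix $M>2\max_{[-2,2]}|f'|$. The function $z\mapsto M/(M+z^\gamma)$ is completely monotone, so there is a probability measure $\mu$ on $(0,\infty)$ with
\begin{equation}\label{laplace}
\int_0^\infty e^{-sz}\,d\mu(s)=\frac{M}{M+z^\gamma},\qquad z\ge0.
\end{equation}
By Bochner subordination \cite{SSV}, on bounded uniformly continuous functions we have
$$Q:=M(M+A)^{-1}=\int_0^\infty P_s\,d\mu(s).$$
So $Q$ is convolution with a positive radial kernel of mass one. We denote by $\omega(R)$ the mass of this kernel outside the ball of radius $R$. We shall only use that $\omega(R)\to0$ as $R\to\infty$.

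Set $g(r)=r+f(r)/M$. Then $g(\pm1)=\pm1$ and $\frac12\le g'\le\frac32$ in $[-2,2]$. Fix $\delta\in(0,\frac12)$ and $\theta<1$ such that
\begin{equation}\label{wells}
g'(r)\le\theta\quad\text{whenever }\big||r|-1\big|\le2\delta.
\end{equation}
Bounded solutions of \eqref{eq} have bounded $C^{2,\beta}$ norm \cite[Section 3.1]{GSS}, so they lie in the domain of $A$ and satisfy
\begin{equation}\label{fixed}
u=\T u:=Q\big(g(u)\big).
\end{equation}
The converse follows from Lemma \ref{lemma-reg} below.

The map $\T$ preserves order, commutes with isometries, and is $\frac32$-Lipschitz in $L^\infty$. A \emph{subsolution} is a continuous $v:\hh^n\to[-1,1]$ with $v\le\T v$; a \emph{supersolution} satisfies the opposite inequality. Our hypotheses are invariant under $f(r)\mapsto-f(-r)$. Each statement on the phase $+1$ therefore has a counterpart for $-1$, which we use without comment.

\section{Preliminary results}

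\subsection{Regularity}

\begin{lemma}\label{lemma-reg}
The operator $Q$ maps $L^\infty$ boundedly into a H\"older space. Measurable solutions $u:\hh^n\to[-1,1]$ of \eqref{fixed} are smooth, with derivatives of each order bounded independently of $u$. They form a compact set in $C^\infty_{\rm loc}$.
\end{lemma}

\begin{proof}
Taking $z=1/s$ in \eqref{laplace} gives $\mu((0,s])\le eMs^\gamma$. We combine this with the standard bound
$$\|P_s\psi\|_{C^b}\le C\min\{s,1\}^{-(b-a)/2}\|\psi\|_{C^a},$$
where $a<b$ are non-integers, or $a=0$ and $C^0$ is replaced by $L^\infty$. It follows that $Q:C^a\to C^b$ is bounded for $b<a+2\gamma$. Since $g$ is smooth, iteration gives the estimates. Limits of solutions solve \eqref{fixed} by dominated convergence.
\end{proof}

If $v\le w$ are a subsolution and a supersolution, then $\T^kv$ increases and $\T^kw$ decreases. The limits are the least and the greatest solution between $v$ and $w$.

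\subsection{Maximum principles}

\begin{lemma}\label{lemma-max}
Let $v$ be a subsolution and $w$ a supersolution.
\begin{itemize}
\item[i.] If $v\le w$ with equality at one point, then $v\equiv w$.
\item[ii.] Assume that, at each point where $v>w$,
\begin{equation}\label{safe}
v\le-1+\delta\quad\text{or}\quad w\ge1-\delta.
\end{equation}
Then $v\le w$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
We have $v-w\le Q(g(v)-g(w))$. The first statement holds because the kernel is positive and $g$ is strictly increasing. In the second case \eqref{wells} gives $g(v)-g(w)\le\theta(v-w)_+$ everywhere. Thus $\sup(v-w)_+\le\theta\sup(v-w)_+$.
\end{proof}

\begin{cor}\label{cor-boundary}
If a solution satisfies $u\ge1-\delta$ near $\xi\in\ms$, then $u\to1$ at $\xi$.
\end{cor}

\begin{proof}
Let $x_k\to\xi$, and move $x_k$ to $o$ by isometries. Any limit of the resulting solutions is at least $1-\delta$ everywhere. It equals $1$ by Lemma \ref{lemma-max}.ii with $v\equiv1$.
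\end{proof}

\begin{lemma}[Sliding]\label{lemma-sliding}
Let $v_r$ and $w_r$, $r>0$, be subsolutions and supersolutions, jointly continuous in $(r,x)$, with $v_r\not\equiv w_r$. Assume that \eqref{safe} holds everywhere for some $r$. Assume also that for each compact $J\subset(0,\infty)$ it holds, for all $r\in J$, outside a fixed compact set. Then $v_r\le w_r$ for all $r>0$.
\end{lemma}

\begin{proof}
The set of $r$ with $v_r\le w_r$ is closed, and it is nonempty by Lemma \ref{lemma-max}.ii. For such an $r$ the inequality is strict by Lemma \ref{lemma-max}.i, so it persists on the compact set for nearby parameters. Lemma \ref{lemma-max}.ii then shows that the set is open.
\end{proof}

\section{The one-dimensional solution}

Existence and uniqueness of the layer are the subject of \cite{BM,GSS}. We give short proofs in our setting, together with the two further properties that we need, Lemma \ref{lemma-halfspace} and \eqref{strict}.

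We take as known the Euclidean layer. Under our hypotheses on $F$ there is $W\in C^{2,\beta}(\rr)$ with
$$(-\partial_{rr})^\gamma W=f(W),\qquad W'>0,\qquad W(\pm\infty)=\pm1.$$
This is proved in \cite{CS} for $\gamma<1$ and is elementary for $\gamma=1$. As in \eqref{fixed},
\begin{equation}\label{euclid}
W=\int_0^\infty P_s^0\big(g(W)\big)\,d\mu(s).
\end{equation}

\subsection{Existence}

Fix a half-space $H$ and put $t=t_H$.

\begin{lemma}\label{lemma-barrier}
There are $\e\in(0,\delta)$ and $a>0$ such that $\max\{W(t-a)-\e,-1\}$ is a subsolution.
\end{lemma}

\begin{proof}
Put $W_a=W(t-a)$, and regard $e_a=\T W_a-W_a$ as a function of $r=t-a$. Seen from a point $x$ with $t(x)\to\infty$, the function $t-t(x)$ converges locally uniformly to a Busemann function. By \eqref{busemann}, as $a\to\infty$, $e_a$ converges locally uniformly in $r$ to
$$e_\infty(r)=\int_0^\infty\big[P_s^0g(W)\big]\big(r+(n-1)s\big)\,d\mu(s)-W(r).$$
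This is positive by \eqref{euclid}, because $g(W)$ is strictly increasing.

Let $\theta'=(1+\theta)/2$. Since $t$ is $1$-Lipschitz and $\omega(R)\to0$, \eqref{wells} gives $L$, independent of $a$, such that
$$Q\Big(\max_{0\le \sigma\le\delta}g'(W_a-\sigma)\Big)\le\theta'\quad\text{where }|r|\ge L.$$
For $0<\e<\delta$ it follows that
$$\T(W_a-\e)-(W_a-\e)\ge\begin{cases}e_a+(1-\theta')\e&\text{if }|r|\ge L,\\ e_a-\e/2&\text{if }|r|\le L.\end{cases}$$
First choose $\e\le\min_{[-L,L]}e_\infty$. Next, using $g(\pm1)=\pm1$, choose $L'\ge L$ with $|e_a|\le(1-\theta')\e$ for $|r|\ge L'$ and all $a$. Finally take $a$ so large that $e_a\ge e_\infty/2$ in $[-L',L']$. Then the right hand side is nonnegative. Taking the maximum with the solution $-1$ preserves the inequality.
\end{proof}

Likewise there is a supersolution $\min\{W(t+a')+\e',1\}$, and it lies above this subsolution. Monotone iteration gives a solution between them, which depends only on $t$. We call it $U(t)$. By Corollary \ref{cor-boundary}, $U(\pm\infty)=\pm1$.

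\subsection{Comparison and uniqueness}

\begin{lemma}\label{lemma-halfspace}
If a supersolution $w$ tends to $1$ on $C_+(H)$, then $w\ge U(t_H)$. If a subsolution $v$ tends to $-1$ on $C_-(H)$, then $v\le U(t_H)$.
\end{lemma}

\begin{proof}
We prove the first statement. Take $H=\{|x|<1\}$ in the half-space model, and let $H_r=e^{-r}H$ and $v_r=U(t_{H_r})$. The set $\{v_r>-1+\delta\}$ lies in $\{t_{H_r}\ge-R\}$ for a fixed $R$. The latter sets decrease with $r$, accumulate at infinity only on $\{|y|\le e^{-r}\}$, and shrink to the point $0$ as $r\to\infty$. Moreover $v_r\not\equiv w$, since their limits differ on $\{e^{-r}<|y|<1\}$. Lemma \ref{lemma-sliding} gives $v_r\le w$, and we let $r\to0$.
\end{proof}

\begin{cor}\label{cor-layer}
The only solution that tends to $\pm1$ on $C_\pm(H)$ is $U(t)$. Moreover $U'>0$, and
\begin{equation}\label{strict}
Q\big(g'(U(t))\,U'(t)\big)<U'(t)\quad\text{in }\hh^n.
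\end{equation}
\end{cor}

\begin{proof}
Uniqueness is immediate from Lemma \ref{lemma-halfspace}. The inequality $U(t_{H_r})\le U(t_H)$, restricted to the vertical axis, shows that $U$ is nondecreasing.

Fix $x$. Let $\Phi_r$ be the translations along the geodesic through $x$ orthogonal to $\partial H$, in the direction of increasing $t$. Then $u=U(t)$ satisfies $u\circ\Phi_r\ge u$ for $r>0$. In the hyperboloid model we may write $x_1=\sinh t$ and $x_0=\cosh t\cosh\ell$, where $\ell$ is the distance in $\partial H$ from the projection of the point to that of $x$. Since $\Phi_r$ is the boost in $(x_0,x_1)$, we get $\partial_r|_{r=0}(t\circ\Phi_r)=\cosh\ell$.

Subtract the equations \eqref{fixed} for $u\circ\Phi_r$ and $u$, divide by $r$, and apply Fatou's lemma at $x$. This gives
$$U'(t(x))\ge Q\big(g'(u)\,U'(t)\cosh\ell\big)(x).$$
Both claims follow, since $U'\ge0$, $U'\not\equiv0$ and $\cosh\ell>1$ almost everywhere.
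\end{proof}

\section{The problem at infinity}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
Set
$$v=\sup\{U(t_H):C_+(H)\subset\Omega_+\},\qquad w=\inf\{U(t_{H'}):C_-(H')\subset\Omega_-\}.$$
These functions are Lipschitz, $v$ is a subsolution and $w$ is a supersolution. Any admissible $H$ and $H'$ satisfy $H\subset H'$, so $v\le w$. Also $v\to1$ on $\Omega_+$ and $w\to-1$ on $\Omega_-$. Together with Lemma \ref{lemma-halfspace}, this shows that $\Sol(\Omega)$ is exactly the set of solutions between $v$ and $w$. We take $\underline u=\lim\T^kv$ and $\overline u=\lim\T^kw$.
\end{proof}

A subsolution $z$ that tends to $-1$ on $\Omega_-$ satisfies $z\le w$, and hence $z\le\T^kw$ for all $k$. Therefore
\begin{equation}\label{extremal}
z\le\overline u\quad\text{for every subsolution $z$ that tends to $-1$ on }\Omega_-.
\end{equation}

\begin{lemma}\label{lemma-limit}
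Let $u_k\to u$ be solutions, with $u_k$ tending to $1$ on an open set $O_k\subset\ms$. Suppose that every compact subset of an open set $O$ lies in $O_k$ for large $k$. Then $u$ tends to $1$ on $O$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-halfspace}, $u\ge U(t_H)$ whenever $\overline{C_+(H)}\subset O$.
\end{proof}

\subsection{Removable points}

\begin{lemma}\label{lemma-tube}
Let $\rho$ be the distance to a complete geodesic. A solution with $u\ge1-\delta$ in $\{\rho\ge R\}$ is identically $1$.
\end{lemma}

\begin{proof}
The function $\rho$ is convex, and $|\nabla\rho|=1$ off the geodesic. So, for $\psi$ smooth, bounded and increasing, $(P_s^0\psi)(\rho)$ is a bounded distributional subsolution of the heat equation. It follows that $P_s(\psi\circ\rho)\ge(P_s^0\psi)(\rho)$. By \eqref{euclid}, $v_a=W(\rho-a)$ is then a subsolution for every $a\in\rr$.

For large $a$, Lemma \ref{lemma-max}.ii gives $v_a\le u$. Suppose that the infimum $a_*$ of the values with $v_a\le u$ is finite. Then $\inf_{\{\rho\le R\}}(u-v_{a_*})=0$, since otherwise the same lemma would allow us to decrease $a_*$. Translating along the geodesic and passing to a limit, we obtain a solution that touches $v_{a_*}$ from above. By Lemma \ref{lemma-max}.i it equals $v_{a_*}$. This is impossible, because $W'>0$ and so $v_{a_*}$ is not differentiable on the geodesic. Hence $a_*=-\infty$ and $u\equiv1$.
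\end{proof}

\begin{prop}\label{prop-removable}
Let $O\subset\ms$ be open and $p\in O$. A solution that tends to $1$ on $O\setminus\{p\}$ also tends to $1$ at $p$. If $O=\ms$, it is identically $1$.
\end{prop}

\begin{proof}
Let $x_k\to p$, and choose isometries with $\phi_k(x_k)=o$. The visual diameter of $\ms\setminus O$ from $x_k$ tends to zero. Along a subsequence, therefore, the sets $\phi_k(\ms\setminus O)$ shrink to a point, the points $\phi_k(p)$ converge, and $u\circ\phi_k^{-1}\to u_\infty$. By Lemma \ref{lemma-limit}, $u_\infty$ tends to $1$ on $\ms$ except possibly at the two endpoints of some geodesic.

Let $\rho$ be the distance to this geodesic. Given $x$ and $0<\e<\rho(x)$, consider the hyperplane that meets orthogonally, at distance $\e$ from the geodesic, the shortest segment from the geodesic to $x$. Lemma \ref{lemma-halfspace}, for the half-space containing $x$, gives $u_\infty(x)\ge U(\rho(x)-\e)$. By Lemma \ref{lemma-tube}, $u_\infty\equiv1$, and so $u(x_k)\to1$.

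If $O=\ms$, then $u\ge U(t_H)$ for every $H$, whence $u\equiv1$.
\end{proof}

\subsection{Behavior near a regular interface}

Let $\M$ be the set consisting of the constants $\pm1$ and all the layers $U(t_H)$.

\begin{prop}\label{prop-blowup}
Let $\Omega$ be regular. Let $x_k$ diverge, with distance tending to infinity from each of the rays that join $o$ to the conical points. Then, along a subsequence, there are isometries with $\phi_k(x_k)=o$ and one function $m\in\M$ such that $u\circ\phi_k^{-1}\to m$ for all $u\in\Sol(\Omega)$.
\end{prop}

\begin{proof}
We may use a half-space model in which $o=(0,1)$ and $x_k=(y_k,h_k)\to(0,0)$. Put $\phi_k(y,h)=(y-y_k,h)/h_k$. We claim that, along a subsequence and in the sense of Lemma \ref{lemma-limit}, either the sets $(\Omega_\pm-y_k)/h_k$ converge to complementary open half-spaces of $\rr^{n-1}$, or one of them converges to $\rr^{n-1}$.

This is clear if $0\notin\Gamma$ or if $\Omega$ is $C^1$ at $0$. If $0$ is conical, the hypothesis says that $h_k/|y_k|\to0$. The chart $\psi$ in the definition satisfies
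$$\psi(y_k+h_ky)=\psi(y_k)+h_k\big(D\psi(0)y+o(1)\big)$$
locally uniformly in $y$. By dilation invariance, we are thus looking at the model pair around a point of the unit sphere, at the scale $h_k/|\psi(y_k)|\to0$. The model is $C^1$ there, and the claim follows.

By Lemma \ref{lemma-limit}, every limit of $u\circ\phi_k^{-1}$ takes the limiting boundary values. It is then determined by Corollary \ref{cor-layer} in the first case, and by Proposition \ref{prop-removable} in the second.
\end{proof}

\section{Stability of the layers}

For a function $V$ we write $QV$ for the operator $z\mapsto Q(Vz)$.

\begin{prop}\label{prop-contraction}
There are $k\in\mathbb N$ and $\eta_0>0$ with the following property. Let $0\le V\le\frac32$ be measurable, and suppose that $V\le g'(m)+\eta_0$ in $B_{1/\eta_0}(x)$ for some $m\in\M$. Then
$$\big[(QV)^k1\big](x)\le\tfrac12.$$
\end{prop}

\begin{proof}
\emph{Step 1.} We first take $V=g'(m)$ and put $L=QV$. If $m=\pm1$, then $L1\le\theta$. Let $m=U(t)$. There is $R$ such that $L1\le\theta'=(1+\theta)/2$ where $|t|\ge R$, while $L1\le\frac32$ everywhere. By \eqref{strict}, $U'-LU'$ is a positive continuous function of $t$. Let $c>0$ be its minimum on $[-R,R]$, and set $z=U'(t)+c$. Then
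$$z-Lz\ge\min\{c/2,\,(1-\theta')c\}\quad\text{in }\hh^n.$$
As $c\le z\le C$, we get $Lz\le\vartheta z$ for some $\vartheta<1$, and so $L^k1\le C\vartheta^k/c$. Fix $k$ such that $L^k1\le\frac14$ for all $m\in\M$.

\emph{Step 2.} Let $X_i$ be the random walk with transition operator $Q$ started at $x$. Then
$$[(QV)^k1](x)=\mathbb E\prod_{i=1}^kV(X_i).$$
The walk leaves $B_{1/\eta_0}(x)$ within $k$ steps with probability at most $k\,\omega(1/(k\eta_0))$. If it does not leave, and $\eta_0\le\frac12$, the product is at most $\prod g'(m(X_i))+k2^k\eta_0$. Therefore
$$[(QV)^k1](x)\le\tfrac14+k2^k\big(\eta_0+\omega(1/(k\eta_0))\big),$$
which is at most $\frac12$ for small $\eta_0$.
\end{proof}

Put $\eta_1=\eta_0/(1+\max_{[-1,1]}|g''|)$. Given a datum, call $x$ \emph{good} if, for some $m\in\M$, both $|\underline u-m|$ and $|\overline u-m|$ are at most $\eta_1$ in $B_{1/\eta_1}(x)$. The difference of the extremal solutions satisfies
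\begin{equation}\label{difference}
\overline u-\underline u=QV(\overline u-\underline u),\qquad V=\int_0^1g'\big(\underline u+r(\overline u-\underline u)\big)\,dr.
\end{equation}

\begin{cor}\label{cor-good}
Let $V$ be as in \eqref{difference}. Let $z$ be continuous and bounded above, with $z\le QVz$. If $z\le0$ at all points that are not good, then $z\le0$ everywhere.
\end{cor}

\begin{proof}
We have $z_+\le QVz_+$, and hence $z_+\le(QV)^kz_+$. By Proposition \ref{prop-contraction}, $z_+\le\frac12\sup z_+$ at good points. At the other points $z_+=0$.
\end{proof}

The same estimate yields a gluing theorem.

\begin{prop}\label{prop-gluing}
There is $\e_0>0$ such that for each $\e\in(0,\e_0]$ there is $\eta>0$ with the following property. Let $v:\hh^n\to[-1,1]$ be continuous, and suppose that for each $x$ some $m\in\M$ satisfies $|v-m|\le\eta$ in $B_{1/\eta}(x)$. Then there is exactly one solution with $\|u-v\|_\infty\le\e_0$, and it satisfies $\|u-v\|_\infty\le\e$.
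\end{prop}

\begin{proof}
Since $\T m=m$, we have $\|\T v-v\|_\infty\le\frac52\eta+3\omega(1/\eta)$. So
$$e:=\max_{j\le k}\|\T^jv-v\|_\infty$$
tends to zero with $\eta$, uniformly in $v$. Set $\e_0=(\frac23)^k\eta_1/2$, and take $\eta$ so small that $e+\eta\le\eta_1/2$ and $e\le\e/4$.

Let $\mathcal B$ be the set of continuous $z:\hh^n\to[-1,1]$ with $\|z-v\|_\infty\le\e_0$. For $z\in\mathcal B$ and $j\le k$ we have $\|\T^jz-v\|_\infty\le\eta_1-\eta$. The function
$$V(x)=\max\{g'(r):|r|\le1,\ |r-v(x)|\le\eta_1-\eta\}$$
satisfies the hypothesis of Proposition \ref{prop-contraction} at every point. Hence, for $z_1,z_2\in\mathcal B$,
$$|\T^kz_1-\T^kz_2|\le(QV)^k|z_1-z_2|\le\tfrac12\|z_1-z_2\|_\infty.$$
Thus $\T^k$ maps $\mathcal B$ into itself and has a unique fixed point $u$ there, with $\|u-v\|_\infty\le2e$. The function $\T u$ is also fixed by $\T^k$, and $\|\T u-v\|_\infty\le4e\le\e_0$. It follows that $\T u=u$.
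\end{proof}

\section{Uniqueness}

\subsection{The spectral threshold}

\begin{proof}[Proof of Theorem \ref{thm-threshold}]
\emph{Step 1: uniqueness.} Let $E\subset\ms$ be a nonempty finite set containing the conical points. Let $Z$ be the closed $R$-neighborhood of the rays from $o$ to the points of $E$. By Proposition \ref{prop-blowup}, for large $R$ every point outside $Z$ is good. Consider
$$\varphi=\sum_{p\in E}e^{-\frac{n-1}{2}b_p}.$$
By \eqref{busemann}, $P_s\varphi=e^{-\lambda_1s}\varphi$, so \eqref{laplace} gives $Q\varphi=M(M+\lambda_1^\gamma)^{-1}\varphi$. The hypothesis on $f'$ implies that the potential in \eqref{difference} satisfies $V\le1+\lambda_1^\gamma/M$. Hence $QV\varphi\le\varphi$.

The function $\varphi$ tends to $+\infty$ at infinity within $Z$. Therefore
$$c=\max_Z\frac{\overline u-\underline u}{\varphi}\ge0$$
is attained, at a point $x_0$ say. The function $z=\overline u-\underline u-c\varphi$ is bounded above, is nonpositive on $Z$, and satisfies $z\le QVz$. By Corollary \ref{cor-good}, $z\le0$ everywhere. Now $0=z(x_0)\le(QVz)(x_0)$ forces $z\equiv0$, because $V\ge\frac12$ and the kernel is positive. Since $\varphi$ is unbounded, $c=0$. Thus $\overline u=\underline u$.

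\medskip
\emph{Step 2: a family of data.} Let $f$ be odd with $f'(0)>\lambda_1^\gamma$. In the ball model write $\rr^n=\mathbb C^l$ or $\rr^n=\mathbb C^l\times\rr$, according to the parity of $n$. For $N\ge2$ set
$$\Omega^N_\pm=\Big\{\pm\operatorname{Re}\sum_{j=1}^l\zeta_j^N>0\Big\}\cap\ms.$$
The polynomial is homogeneous, and its gradient vanishes only at $\zeta=0$. So the interface is smooth, except at the two poles when $n$ is odd. There the datum is a cone in stereographic coordinates.

The rotation $\sigma_N:\zeta\mapsto e^{i\pi/N}\zeta$ exchanges $\Omega_+^N$ and $\Omega_-^N$. As $f$ is odd, $\overline u\circ\sigma_N=-\underline u$ and $\underline u\circ\sigma_N=-\overline u$. The set
$$\{z\in C(\hh^n):\underline u\le z\le\overline u,\ z\circ\sigma_N=-z\}$$
is convex, is closed under locally uniform convergence, and contains $(\underline u+\overline u)/2$. The map $\T$ sends it continuously into a relatively compact subset of itself, by Lemma \ref{lemma-reg}. The Schauder--Tychonoff theorem gives $u_N\in\Sol(\Omega^N)$ with $u_N\circ\sigma_N=-u_N$. The gradient bound yields $2|u_N(x)|\le C\,d(x,\sigma_Nx)$. Thus $u_N\to0$ locally uniformly as $N\to\infty$.

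\medskip
\emph{Step 3: $u_N$ is not extremal.} Choose a ball $B$ so large that its first Dirichlet eigenvalue $\lambda_B$ for $-\Delta_{\hh^n}$ satisfies $\lambda_B^\gamma<f'(0)$. Let $\psi\ge0$ be the eigenfunction, extended by zero. Then $P_s\psi\ge e^{-\lambda_Bs}\psi$, and so
$$Q\psi\ge M(M+\lambda_B^\gamma)^{-1}\psi.$$
For large $N$ and small $\e>0$ we have $g'\ge1+\lambda_B^\gamma/M$ between $u_N-\e\psi$ and $u_N+\e\psi$ on $B$. Hence
$$\T(u_N+\e\psi)\ge u_N+\e(1+\lambda_B^\gamma/M)\,Q\psi\ge u_N+\e\psi.$$
By \eqref{extremal}, $\overline u\ge u_N+\e\psi$. In the same way $\underline u\le u_N-\e\psi$. So $\underline u$, $u_N$ and $\overline u$ are distinct.
\end{proof}

\subsection{Flat and star-shaped data}

\begin{proof}[Proof of Theorem \ref{thm-rough}]
\emph{Flat data.} Take $\eta_j$-flat data with $\eta_j\to0$, and arbitrary points $x_j$. Flatness is invariant under isometries, so we may assume $x_j=o$. Along a subsequence, the parameters in \eqref{flat} for $\phi=\mathrm{id}$ converge to some $(p,r)$. By Lemma \ref{lemma-limit}, any limit of the extremal solutions tends to $1$ on $\{d_\ms(\cdot,p)<r\}$ and to $-1$ on $\{d_\ms(\cdot,p)>r\}$. We apply Corollary \ref{cor-layer} if $0<r<\pi$, and Proposition \ref{prop-removable} otherwise. In both cases $\underline u_j$ and $\overline u_j$ converge in $C^1_{\rm loc}$ to the same $m\in\M$, and $\nabla m\neq0$ wherever $m=0$.

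It follows that, for small $\eta$, every point is good and the gradient of $\overline u$ does not vanish on its nodal set. Corollary \ref{cor-good}, with $z=\overline u-\underline u$, gives uniqueness.

\medskip
\emph{Star-shaped data.} Let $u,\tilde u\in\Sol(\Omega)$. We apply Lemma \ref{lemma-sliding} to $v_r=u$ and $w_r=\tilde u(e^r\cdot)$. Condition \eqref{safe} holds everywhere for large $r$, because $0\in\Omega_-$ and $\infty\in\Omega_+$. If it failed along $x_j\to\xi\in\ms$ and $r_j\to r>0$, then $\xi\notin\Omega_-$ and $e^r\xi\notin\Omega_+$, against the hypothesis. Finally, the open sets $\Omega_-$ and $e^{-r}\Omega_+$ cover the connected set $\ms$, so they intersect. At a common point $v_r\to-1$ and $w_r\to1$, so $v_r\not\equiv w_r$.

Hence $u\le\tilde u(e^r\cdot)$ for all $r>0$. Letting $r\to0$ and exchanging the two solutions gives $u=\tilde u$. We also get $Xu\ge0$, and $Xu\not\equiv0$. As in Corollary \ref{cor-layer}, Fatou's lemma yields $Xu\ge Q(g'(u)Xu)>0$.
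\end{proof}

\begin{rema}\label{rem-qc}
{\rm Let $n\ge3$ and $\eta>0$. The image of a pair of hemispheres under a $K$-quasiconformal homeomorphism of $\ms$ is $\eta$-flat when $K$ is close to $1$. Indeed, take such maps with $K_j\to1$; composition with M\"obius transformations does not change $K_j$. If the diameters of the interfaces tend to zero, \eqref{flat} holds with $r=0$ or $r=\pi$. Otherwise we precompose with M\"obius transformations preserving the hemispheres, so that three fixed points of the equator have uniformly separated images. A subsequence then converges uniformly to a $1$-quasiconformal map, that is, to a M\"obius transformation.}
\end{rema}

\section{Multilayer solutions}

\begin{proof}[Proof of Theorem \ref{thm-multilayer}]
\emph{Step 1: asymptotics.} A finite family defines a smooth datum. Let $x_k$ diverge, and take $\phi_k$ as in the proof of Proposition \ref{prop-blowup}. At most one of the hyperplanes $\phi_k(\Pi_j)$ stays at bounded distance from $o$, and it converges to the vertical hyperplane over the limiting interface. Hence $U(\tau)\circ\phi_k^{-1}$ has the same limit $m$ as $u\circ\phi_k^{-1}$. This proves that $u-U(\tau)\to0$ at infinity.

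\medskip
\emph{Step 2: existence and nodal set.} Now let the family be arbitrary. In the $D/2$-neighborhood of $\Pi_j$, the function $\tau$ is a signed distance $t_j$ to $\Pi_j$. If $|\tau(x)|\le D/4$, then $U(\tau)$ coincides with a layer in $B_{D/4}(x)$. Otherwise $\tau$ has constant sign and $|\tau|\ge D/8$ in $B_{D/8}(x)$. So Proposition \ref{prop-gluing} applies to $v=U(\tau)$ for large $D$. It gives a solution $u$, and $\|u-U(\tau)\|_\infty\to0$ as $D\to\infty$, uniformly over the families.

For large $D$ the zeros of $u$ therefore lie in the disjoint slabs $\{|t_j-t_0|<\e\}$, and $u$ has opposite signs on the two faces of each slab. By Lemma \ref{lemma-reg} and interpolation, $u-U(t_j)$ is also small in $C^1$ there, so $\partial_{t_j}u>0$. The implicit function theorem gives statement 2. If the family is finite, $u\in\Sol(\Omega)$ by Corollary \ref{cor-boundary}.

\medskip
\emph{Step 3: an a priori bound.} Fix $R>0$ with $U(R)>1-\delta$ and $U(-R)<-1+\delta$.

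\smallskip
\noindent\emph{Claim:} If $D$ is large, then for every finite family and every $u\in\Sol(\Omega)$ we have $\pm u\ge1-\delta$ in $\{\pm\tau\ge R\}$.
\smallskip

Suppose that this fails, say for the sign $+$, along finite families with $D_k\to\infty$. Then
$$Z_k=\{\tau_k\ge R\}\cap\{u_k\le1-\delta\}$$
is nonempty, and it is compact by Step 1. Let $x_k$ be a point of $Z_k$ farthest from $o$. Apply an isometry taking $x_k$ to the origin, and call $o_k$ the image of the old origin. Along a subsequence the following limits exist, locally uniformly:
\begin{itemize}
\item $u_k\to u_\infty$, with $u_\infty(o)\le1-\delta$.
\item $\tau_k\to\tau_\infty$. Since $D_k\to\infty$, either $\tau_\infty\equiv+\infty$, or $\tau_\infty=t_H$ for a half-space with $t_H(o)\ge R$.
\item $d(\cdot,o_k)-d(o,o_k)\to b$, which is a Busemann function or, up to a constant, the distance to a point. In both cases $b\to+\infty$ at all points of $\ms$ but at most one.
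\end{itemize}
By the choice of $x_k$, we have $u_\infty\ge1-\delta$ in $\{b>0\}\cap\{\tau_\infty>R\}$. Put $O=\ms$ if $\tau_\infty\equiv+\infty$, and $O=C_+(H)$ otherwise. Corollary \ref{cor-boundary} shows that $u_\infty$ tends to $1$ on $O$ with at most one exceptional point. Proposition \ref{prop-removable} removes that point. So either $u_\infty\equiv1$, or $u_\infty\ge U(t_H)$ by Lemma \ref{lemma-halfspace}. In both cases $u_\infty(o)\ge U(R)>1-\delta$. This contradiction proves the claim.

\medskip
\emph{Step 4: uniqueness.} By Proposition \ref{prop-gluing}, it suffices to show that for large $D$ every $u\in\Sol(\Omega)$ satisfies $\|u-U(\tau)\|_\infty\le\e_0$. If not, after applying isometries, there are finite families with $D_k\to\infty$ and solutions with $|u_k(o)-U(\tau_k(o))|>\e_0$. Along a subsequence, $u_k\to u_\infty$ and $\tau_k\to\tau_\infty$, where $\tau_\infty$ is $+\infty$, $-\infty$ or some $t_H$. By Step 3, $\pm u_\infty\ge1-\delta$ in $\{\pm\tau_\infty>R\}$. Lemma \ref{lemma-max}.ii in the first two cases, and Corollaries \ref{cor-boundary} and \ref{cor-layer} in the third, give $u_\infty=U(\tau_\infty)$. This is a contradiction.
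\end{proof}

\begin{rema}\label{rem-separation}
{\rm Statements 1 and 2 fail without separation. Let $\Pi_1,\Pi_2$ be geodesics of $\hh^2$ at distance $d$. Their four endpoints are also joined by a second pair of disjoint geodesics, at the distance $d'$ given by $\sinh(d/2)\sinh(d'/2)=1$. Both pairs define the same datum. For small $d$ we have $d'\ge D_0$, so this datum has only one solution, and its nodal set follows the second pair.}
\end{rema}

\begin{rema}
{\rm By the uniqueness in Proposition \ref{prop-gluing}, the solution of Step 2 is invariant under every isometry that preserves $\tau$. Hence, for any $f$ and $\gamma$, equation \eqref{eq} has a nonconstant solution on every closed hyperbolic manifold containing a separating totally geodesic hypersurface with a sufficiently wide embedded collar.}
\end{rema}

\end{document}
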